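\documentclass{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand\R{{\mathbb{R}}}
\newcommand\C{{\mathbb{C}}}
\newcommand\F{{\mathbb{F}}}
\renewcommand\P{{\mathbf{P}}}
\newcommand\E{{\mathbf{E}}}
\renewcommand\Im{\operatorname{Im}}
\renewcommand\Re{\operatorname{Re}}
\newcommand\tr{\operatorname{trace}}
\newcommand\ii{{\mathrm{i}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\subjclass[2020]{60B20, 60F05}

\begin{document}

\title[The determinant of a Wigner matrix]{A short proof of the central limit theorem for the determinant of a Wigner matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

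\begin{abstract}
We give a short, self-contained proof of the theorem of Tao and Vu that $\log|\det M_n|$ is asymptotically normal when the Wigner matrix $M_n$ matches GOE or GUE to fourth order. The proof uses no local semicircle law, eigenvector delocalisation, level repulsion estimate or joint eigenvalue density. It needs only $4+\delta$ bounded moments, and the real and imaginary parts of an entry may be dependent.
\end{abstract}

\maketitle

\section{Introduction}

How large is the determinant of a random matrix? When all entries are independent, the determinant can be computed one row at a time, and this leads to a central limit theorem for its logarithm. See Goodman \cite{Goodman} for Gaussian entries, and Nguyen and Vu \cite{NV} and Bao, Pan and Zhou \cite{BPZ} for general ones.

Hermitian matrices do not have independent rows, and already the Gaussian ensembles take some work. Delannay and Le Ca\"er \cite{DL} treated them through the joint density of the eigenvalues. Starting from the same density, Edelman and La Croix \cite{EL} and Bornemann and La Croix \cite{BL} later constructed bidiagonal models for the singular values, in which $|\det M_n|$ is a product of independent variables.

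The first central limit theorem beyond the Gaussian case is due to Tao and Vu \cite{TV}. They assumed four Gaussian moments, and their proof rests on local eigenvalue bounds, delocalisation of eigenvectors and level repulsion. Bourgade and Mody \cite{BM} reduced the number of matching moments to two for subgaussian entries; see also \cite{Mody}. Their proof combines a comparison of the same type with Dyson Brownian motion and fixed energy universality. The purpose of this paper is to prove the Tao--Vu theorem, Corollary \ref{main} below, without any of these inputs. We do keep the four matching moments.

\begin{definition}[Wigner matrices]
A \emph{Wigner matrix} is a random Hermitian matrix $M_n=(\zeta_{ij})_{1\le i,j\le n}$ whose entries $\zeta_{ij}$, $i\le j$, are independent and centred, with $\E|\zeta_{ij}|^2=1$ for $i<j$. Their laws may depend on $i,j,n$. For $0<\delta\le1$ and $K\geq 1$, we say that $M_n$ has \emph{$(\delta,K)$-bounded moments} if
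$$ \E|\zeta_{ij}|^{4+\delta}\le K\quad (i<j),\qquad \E|\zeta_{ii}|^{2+\delta}\le K.$$
Two Wigner matrices \emph{match} if they have the same moments $\E(\Re\zeta_{ij})^a(\Im\zeta_{ij})^b$ for $a+b\le4$ when $i<j$, and for $a+b\le 2$ when $i=j$.
\end{definition}

\begin{example}
Let $(\beta,\F)$ be $(1,\R)$ or $(2,\C)$. Taking $\zeta_{ij}\equiv N(0,1)_\F$ for $i<j$ and $\zeta_{ii}\equiv N(0,2/\beta)_\R$ gives the GOE for $\beta=1$ and the GUE for $\beta=2$. These laws are \emph{invariant} under conjugation by unitary matrices with entries in $\F$. A discrete matrix that matches GOE is obtained by giving the off-diagonal entries the values $0,\sqrt3,-\sqrt3$ with probabilities $\frac23,\frac16,\frac16$, and the diagonal entries the values $\pm\sqrt2$ with equal probability.
\end{example}

Throughout the paper we write
$$ \mu_n:=\frac12\log n!-\frac14\log n,\qquad \sigma_n:=\sqrt{\frac1\beta\log n}.$$
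As in \cite{TV}, there is a Gaussian step and a comparison step.

\begin{theorem}[Central limit theorem for GOE and GUE]\label{gauss}
If $M_n$ is a GOE matrix $(\beta=1)$ or a GUE matrix $(\beta=2)$, then $(\log|\det M_n|-\mu_n)/\sigma_n\to N(0,1)_\R$.
\end{theorem}

We prove this in Section \ref{sec:gauss}. From \cite{TV} we take the use of Trotter's tridiagonal model \cite{Trotter} (which they credit to Killip), the idea of advancing the determinant recursion two steps at a time, and the Fourier analysis of the resulting phase. We choose a normalisation that centres the increments exactly, and we apply the Fourier argument to the modulus as well. One computation then does all the work, and no martingale limit theorem is needed.

For a matrix $A=(a_{ij})$, let $\|A\|_q:=(\sum_{i,j}|a_{ij}|^q)^{1/q}$ be the \emph{entrywise} norm. We set $\|A^{-1}\|_q:=\infty$ if $A$ is singular.

\begin{theorem}[One-sided four moment theorem]\label{four}
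Let $M_n,M'_n$ be matching Wigner matrices with $(\delta,K)$-bounded moments. Let $G:\R\to\C$ be a $C^5$ function with $|G^{(k)}|\le1$ for $0\le k\le5$, and put $G(-\infty):=0$. Then for every $z\in\C$, $\kappa>0$ and even integer $q\ge2$,
\begin{multline}\label{four-eq}
\big|\E G(\log|\det(M_n-z)|)-\E G(\log|\det(M'_n-z)|)\big|\\
\ll K(n^2\kappa^{4+\delta}+n\kappa^{2+\delta})+\E\min\big(1,\kappa^{-q}\|(M'_n-z)^{-1}\|_q^q\big),
\end{multline}
where the implied constant depends only on $q$.
\end{theorem}

The point is that only the inverse of $M'_n-z$ appears on the right, and $M'_n$ may be taken to be Gaussian. The proof, in Sections \ref{sec:det} and \ref{sec:four}, is Lindeberg's replacement method, which was brought to random matrices by Chatterjee \cite{Chatterjee} and developed for local statistics in \cite{TVlocal,EYY}. That method normally requires a resolvent bound for every intermediate matrix. We instead multiply the test function by $\exp(-\kappa^{-q}\|X^{-1}\|_q^q)$. The product has small derivatives at \emph{every} matrix $X$, singular or not, so nothing has to be known about the intermediate matrices.

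This device has two close antecedents. Tao and Vu \cite{TV} also insert a cutoff into the test function, but theirs involves the Stieltjes transform and must be supplemented by eigenvalue and eigenvector bounds along the whole replacement. Knowles and Yin \cite{KY} transfer resolvent bounds from the Gaussian case by a comparison argument, using an induction on the spectral scale.

In Section \ref{sec:main} we show that the required bound on the inverse of a Gaussian matrix follows from Theorem \ref{gauss} itself. This gives the main result.

\begin{corollary}[Central limit theorem for Wigner matrices]\label{main}
Let $M_n$ be a Wigner matrix with $(\delta,K)$-bounded moments, where $\delta$ and $K$ are fixed. If $M_n$ matches GOE $(\beta=1)$ or GUE $(\beta=2)$, then
$$ \frac{\log|\det M_n|-\frac12\log n!+\frac14\log n}{\sqrt{\frac1\beta\log n}}\to N(0,1)_\R.$$
\end{corollary}

This contains \cite[Corollary 6]{TV}. There the entries are further assumed to have a sufficiently large number of bounded moments, independent real and imaginary parts, and laws that do not depend on $n$.

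\subsection{Notation}
A \emph{fixed} quantity is one that is independent of $n$. Both $X\ll Y$ and $X=O(Y)$ mean $|X|\le CY$ with $C$ fixed. We use $\equiv$ for equality in law, $\to$ for convergence in law, and $\ii$ for $\sqrt{-1}$. The standard basis is $e_1,\dots,e_n$, and $|\cdot|$ is the Euclidean norm. A subscript on $\E$ or $\P$ indicates that only the named variable is averaged.

\section{Central limit theorem for GOE and GUE}\label{sec:gauss}

Here we prove Theorem \ref{gauss}, for both ensembles and both parities of $n$ at once. Let $a_1,b_1,a_2,b_2,\dots$ be independent, where $a_k\equiv N(0,2/\beta)_\R$ and $b_k$ is distributed as the length of a standard Gaussian vector in $\F^k$. Thus $b_k^2$ is a sum of $k$ iid variables of mean $1$ and variance $2/\beta$.

\begin{lemma}[Tridiagonal model \cite{Trotter}]
Define $D_0:=1$, $D_1:=a_1$ and $D_{k+1}:=a_{k+1}D_k-b_k^2D_{k-1}$. Then $\det M_n\equiv D_n$.
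\end{lemma}

\begin{proof}
Let $X\in\F^{n-1}$ be the part of the last column of $M_n$ above the diagonal. Conjugate $M_n$ by a unitary matrix over $\F$, depending only on $X$, that fixes $e_n$ and sends $X$ to $|X|e_{n-1}$. By invariance, the new upper left $(n-1)\times(n-1)$ block is again GOE or GUE, and is independent of $X$ and $\zeta_{nn}$. Repeat the procedure on this block. The later conjugations fix $e_{n-1}$ and $e_n$, so they preserve the last row and column. In law, the end result is the symmetric tridiagonal matrix with diagonal $a_1,\dots,a_n$ and off-diagonal $b_1,\dots,b_{n-1}$, whose determinant is $D_n$.
\end{proof}

We normalise by $\nu_k:=2^{k/2}\Gamma(\frac{k+1}2)$. This sequence is log-convex and satisfies $\nu_{k+1}=k\nu_{k-1}$. Hence $\frac1{k+1}\le(\nu_k/\nu_{k+1})^2\le\frac1k$ and $\nu_n\nu_{n+1}=n!\,\nu_0\nu_1$, so that
\begin{equation}\label{nu}
\log\nu_n=\mu_n+O(1).
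\end{equation}
For $E_k:=D_k/\nu_k$ the recursion becomes
\begin{equation}\label{rec}
E_{k+1}=x_kE_k-(1+y_k)E_{k-1},\qquad x_k:=\frac{\nu_k}{\nu_{k+1}}a_{k+1},\quad y_k:=\frac{b_k^2}k-1.
\end{equation}
The $x_k$ and $y_k$ are independent and centred, with variance $\frac2{\beta k}+O(k^{-2})$ and fourth moment $O(k^{-2})$. Set
$$ Z_k:=E_k+\ii E_{k-1}=|Z_k|e^{\ii\theta_k}.$$
Since $E_0\ne0$ and $1+y_k>0$, we have $Z_k\neq0$ for all $k\geq1$ almost surely.

\begin{proposition}[Fourier transform of $Z_n$]\label{fourier}
Let $m$ be a fixed even integer and let $s\in[-1,1]$. Put $\chi(re^{\ii\theta}):=r^{\ii s}e^{\ii m\theta}$ and $\gamma:=(s^2+m^2)/(2\beta)$. If $1\le\ell\le n$ and $n-\ell$ is even, then
$$ \E\chi(Z_n)=(\ell/n)^\gamma\,\E\chi(Z_\ell)+O(\ell^{-1/2}),$$
where the implied constant depends only on $m$.
\end{proposition}

\begin{proof}
Condition on $Z_k$, which is independent of $x_k,y_k,x_{k+1},y_{k+1}$. Write
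$$ u:=x_{k+1}\sin\theta_k+y_{k+1}\cos\theta_k,\qquad v:=y_k\sin\theta_k-x_k\cos\theta_k.$$
Two applications of \eqref{rec} give
$$E_{k+1}=-|Z_k|(\sin\theta_k+v),\qquad E_{k+2}=-|Z_k|(\cos\theta_k+u+x_{k+1}v).$$
In other words,
$$ Z_{k+2}=-Z_k(1+\xi),\qquad \xi:=e^{-\ii\theta_k}\big(u+(\ii+x_{k+1})v\big).$$
Whatever the value of $\theta_k$, the variables $u$ and $v$ are centred with variance $\frac2{\beta k}+O(k^{-2})$, and $v$ is independent of $(u,x_{k+1})$. Therefore, conditionally on $Z_k$,
$$ \E\xi=0,\qquad \E\xi^2=O(k^{-2}),\qquad \E|\xi|^2=\frac4{\beta k}+O(k^{-2}),\qquad \E|\xi|^3\ll k^{-3/2}.$$

For $|\xi|\le\frac12$ we have $\chi(1+\xi)=(1+\xi)^{(\ii s+m)/2}(1+\bar\xi)^{(\ii s-m)/2}$, and so
$$ \chi(1+\xi)=1+c_1\xi+c_2\bar\xi+c_3\xi^2+c_4\bar\xi^2-\frac{s^2+m^2}4|\xi|^2+O(|\xi|^3)$$
with bounded deterministic coefficients $c_j$. As $|\chi|=1$, this remains true for all other $\xi\neq-1$. Hence
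$$ \E\big(\chi(1+\xi)\,\big|\,Z_k\big)=1-\frac{2\gamma}k+O(k^{-3/2})=\Big(\frac k{k+2}\Big)^\gamma+O(k^{-3/2}).$$
The function $\chi$ is multiplicative and $\chi(-1)=1$, so
$$ \E\chi(Z_{k+2})=\Big(\frac k{k+2}\Big)^\gamma\E\chi(Z_k)+O(k^{-3/2}).$$
Iterating over $k=\ell,\ell+2,\dots,n-2$ proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gauss}]
We apply Proposition \ref{fourier} twice. Each time we take $\ell\in\{L,L+1\}$ with the parity of $n$, and let first $n\to\infty$ and then $L\to\infty$.

Take $m=0$ and $s=t/\sigma_n$ with $t\in\R$ fixed. Then $\gamma=t^2/(2\log n)$, so $(\ell/n)^\gamma\to e^{-t^2/2}$. Also $\E|Z_\ell|^{\ii s}\to1$ by bounded convergence. Thus $\E|Z_n|^{\ii t/\sigma_n}\to e^{-t^2/2}$, and L\'evy's continuity theorem gives $\sigma_n^{-1}\log|Z_n|\to N(0,1)_\R$.

Now take $s=0$ and $m\ne0$. Then $(\ell/n)^\gamma\to0$, so $\E e^{\ii m\theta_n}\to0$ for every non-zero even $m$. Hence $2\theta_n$ is asymptotically uniform modulo $2\pi$, and in particular $\log|\cos\theta_n|$ is bounded in probability.

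Finally, $\log|D_n|=\log\nu_n+\log|Z_n|+\log|\cos\theta_n|$, and the theorem follows from \eqref{nu}.
\end{proof}

\section{Damping by the inverse: a deterministic estimate}\label{sec:det}

Let $G,\kappa,q$ be as in Theorem \ref{four}. In this section and the next, implied constants depend only on $q$. For any complex $n\times n$ matrix $X$, define
$$ \Phi(X):=\kappa^{-q}\|X^{-1}\|_q^q,\qquad F(X):=G(\log|\det X|)\,e^{-\Phi(X)},$$
so that $F(X)=0$ when $X$ is singular. We will use the inequalities
\begin{equation}\label{norms}
\|AVB\|_q\le\|A\|_q\|V\|_1\|B\|_q,\qquad |\tr(AV)|\le\|A\|_q\|V\|_1.
\end{equation}
By the triangle inequality it suffices to check these for $V=e_ie_j^*$. In that case $AVB$ is a column of $A$ times a row of $B$, and $\tr(AV)$ is an entry of $A$.

\begin{lemma}[Derivative bound]\label{deriv}
Let $X,V$ be any complex $n\times n$ matrices, and put $h:=\kappa\|V\|_1$. Then $f(t):=F(X+tV)$ is $C^5$ on $\R$, and
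$$|f^{(k)}(t)|\ll h^k\qquad(0\le k\le5).$$
These derivatives vanish at every $t$ for which $X+tV$ is singular.
\end{lemma}

\begin{proof}
Suppose first that $X+tV$ is invertible. Write $R:=(X+tV)^{-1}$ and $\rho:=\|R\|_q/\kappa$. The $t$-derivatives of $R$ are $R^{(k)}=(-1)^kk!(RV)^kR$, so \eqref{norms} gives
$$ \|R^{(k)}\|_q\le k!\,(h\rho)^k\|R\|_q.$$
The first derivative of $\log|\det(X+tV)|$ is $\Re\tr(RV)$. By \eqref{norms} again, its $k$-th derivative is $O((h\rho)^k)$ for $1\le k\le5$.

Since $q$ is even, $\Phi(X+tV)=\kappa^{-q}\sum_{i,j}R_{ij}^{q/2}\overline{R_{ij}}^{\,q/2}$. By the product rule and H\"older's inequality, its $k$-th derivative is
$$ \ll\kappa^{-q}\sum_{k_1+\dots+k_q=k}\|R^{(k_1)}\|_q\cdots\|R^{(k_q)}\|_q\ll(h\rho)^k\rho^q.$$
The chain rule now gives
\begin{equation}\label{damped}
|f^{(k)}(t)|\ll h^k\rho^k(1+\rho^q)^ke^{-\rho^q}\ll h^k.
\end{equation}

It remains to consider the zeros of the polynomial $t\mapsto\det(X+tV)$. If it vanishes identically, then $f=0$. Otherwise it has finitely many zeros. As $t$ approaches one of them, $|\det R|\to\infty$ and hence $\rho\to\infty$. By the first bound in \eqref{damped}, all of $f,f',\dots,f^{(5)}$ then tend to $0$. The mean value theorem shows that $f$ is $C^5$ across such a point, with vanishing derivatives there.
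\end{proof}

\section{Proof of Theorem \ref{four}}\label{sec:four}

We begin with the effect of one entry. Let $X$ be any matrix, let $i<j$, and take $V=\zeta e_ie_j^*+\bar\zeta e_je_i^*$ in Lemma \ref{deriv}, so that $h=2\kappa|\zeta|$. The expression
$$P_X(\zeta):=\sum_{k=0}^4\frac{f^{(k)}(0)}{k!}$$
is a polynomial of degree at most four in $\Re\zeta$ and $\Im\zeta$, whose coefficients do not depend on $\zeta$. Indeed, $F$ is $C^5$ near $X$ if $X$ is invertible, and $P_X=0$ if $X$ is singular. Taylor's theorem bounds $f(1)-P_X(\zeta)$ by $O(h^5)$, and also, on stopping one term earlier, by $O(h^4)$. Since $\min(h^4,h^5)\le h^{4+\delta}$, we obtain
\begin{equation}\label{taylor}
F(X+\zeta e_ie_j^*+\bar\zeta e_je_i^*)=P_X(\zeta)+O\big((\kappa|\zeta|)^{4+\delta}\big)
\end{equation}
uniformly in $X$ and $\zeta\in\C$. In the same way, for real $\zeta$, the quantity $F(X+\zeta e_ie_i^*)$ is a polynomial of degree at most two in $\zeta$, up to an error $O((\kappa|\zeta|)^{2+\delta})$.

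Take $M_n=(\zeta_{ij})$ and $M'_n=(\zeta'_{ij})$ to be independent. Pass from $M_n-z$ to $M'_n-z$ by replacing $\zeta_{ij}$ with $\zeta'_{ij}$ (and $\zeta_{ji}$ with $\zeta'_{ji}$) for one pair $i\le j$ at a time. At a given step, condition on all the other entries. If $i<j$, the matching hypothesis gives $\E P_X(\zeta_{ij})=\E P_X(\zeta'_{ij})$, so by \eqref{taylor} the expectation of $F$ changes by $O(K\kappa^{4+\delta})$. If $i=j$, it likewise changes by $O(K\kappa^{2+\delta})$. Summing over all steps,
\begin{equation}\label{swap}
|\E F(M_n-z)-\E F(M'_n-z)|\ll\Delta:=K(n^2\kappa^{4+\delta}+n\kappa^{2+\delta}).
\end{equation}

To remove the damping factor, put
$$ p:=\E\big(1-e^{-\Phi(M_n-z)}\big),\qquad p':=\E\big(1-e^{-\Phi(M'_n-z)}\big).$$
The estimate \eqref{swap} applies in particular when $G$ is the constant $1$ on $\R$, and it then says that $p=p'+O(\Delta)$. For general $G$ we have
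$$|G(\log|\det X|)-F(X)|\le1-e^{-\Phi(X)}.$$
The left-hand side of \eqref{four-eq} is therefore at most $p+p'+O(\Delta)=2p'+O(\Delta)$. Since $1-e^{-x}\le\min(1,x)$, the theorem follows. \qed

\begin{remark}
Theorem \ref{four} takes the place of \cite[Theorem 5]{TV}, which compares two general matching ensembles in the bulk with a polynomially small error. To see the relation, take $\delta=1$, $q=200$ and $\kappa=n^{-0.47}$. If all entries of $(M'_n-z)^{-1}$ are at most $n^{-0.49}$ in size with probability $1-O(n^{-c})$, then the right-hand side of \eqref{four-eq} is $O(Kn^{-1/3}+n^{-c})$. In the setting of \cite{TV}, such an entry bound follows from the spectral theorem and \cite[Proposition 14]{TV}. We do not reprove that proposition, since Corollary \ref{main} only needs the case where $M'_n$ is Gaussian and $z=0$.
\end{remark}

\section{Proof of Corollary \ref{main}}\label{sec:main}

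We use two classical inequalities. The first is the equivalence of moments for Gaussian polynomials \cite[Theorem 5.10]{Janson}: if $Q$ is a polynomial of degree at most two in any number of independent real Gaussians, then $\E|Q|^{2q}\le C_q(\E|Q|^q)^2$. The second is the Paley--Zygmund inequality: $\P(Y\ge\lambda\E Y)\ge(1-\lambda)^2(\E Y)^2/\E Y^2$ for $Y\ge0$ with $0<\E Y^2<\infty$ and $0<\lambda<1$. Applied to $Y=|Q|^q$ and $\lambda=2^{-q}$, they give
\begin{equation}\label{pz}
\P\Big(|Q|\ge\tfrac12(\E|Q|^q)^{1/q}\Big)\ge c_q>0.
\end{equation}

\begin{proposition}[Inverse of a Gaussian matrix]\label{inverse}
Let $M'_n$ be a GOE or GUE matrix, let $q\ge2$ be a fixed even integer, and put $\kappa:=n^{-1/2+3/q}$. Then
$$\E\min\big(1,\kappa^{-q}\|(M'_n)^{-1}\|_q^q\big)\to0.$$
\end{proposition}

\begin{proof}
Theorem \ref{gauss} will control one entry of $R:=(M'_n)^{-1}$, and invariance will extend this to all of them.

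By Cramer's rule, $R_{nn}=\det M'_{n-1}/\det M'_n$, where the upper left minor $M'_{n-1}$ is again GOE or GUE. Applying Theorem \ref{gauss} to each determinant, we find that
$$\log|R_{nn}|=\mu_{n-1}-\mu_n+o(\log n)=-\tfrac12\log n+o(\log n)$$
in probability. Let $g$ be a standard Gaussian vector in $\F^n$, independent of $R$, and put
$$ Q:=g^*Rg,\qquad T:=(\E_g|Q|^q)^{1/q}.$$
By invariance, $Q\equiv|g|^2R_{nn}$. Since $\E|g|^2=n$, it follows that $n^{-1/2-1/q}Q\to0$ in probability. Applying \eqref{pz} conditionally on $R$ gives $\P(T\ge2x)\le c_q^{-1}\P(|Q|\ge x)$ for all $x>0$. Hence
\begin{equation}\label{T}
n^{-1/2-1/q}\,T\to0\quad\text{in probability.}
\end{equation}

Now let $U$ be a Haar distributed unitary matrix over $\F$, independent of $R$. Then $\tilde R:=U^*RU$ has the same law as $R$. For any unit vector $w\in\F^n$ we have $Uw\equiv g/|g|$, and $g/|g|$ is independent of $|g|$. By Jensen's inequality,
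$$ \E_U|w^*\tilde Rw|^q=\frac{T^q}{\E|g|^{2q}}\le\Big(\frac Tn\Big)^q.$$
By polarisation, each entry of $\tilde R$ is a linear combination, with bounded coefficients, of at most four such forms $w^*\tilde Rw$. Thus $\E_U\|\tilde R\|_q^q\ll n^2(T/n)^q$, and so
$$ \E_U\min\big(1,\kappa^{-q}\|\tilde R\|_q^q\big)\ll\min\big(1,(n^{-1/2-1/q}\,T)^q\big).$$
The expectation of the right-hand side tends to zero by \eqref{T}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{main}]
Let $M'_n$ be the Gaussian ensemble that $M_n$ matches. After increasing $K$, it too has $(\delta,K)$-bounded moments. Fix an even integer $q>30/\delta$ and put $\kappa:=n^{-1/2+3/q}$, so that
$$ n^2\kappa^{4+\delta}+n\kappa^{2+\delta}\ll n^{-\delta/2+15/q}\to0.$$
Fix $t\in\R$ and let $G(x):=\exp(\ii t(x-\mu_n)/\sigma_n)$, which satisfies the hypotheses of Theorem \ref{four} as soon as $\sigma_n\ge|t|$. Theorem \ref{four} with $z=0$, Proposition \ref{inverse} and Theorem \ref{gauss} give
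$$ \E G(\log|\det M_n|)=\E G(\log|\det M'_n|)+o(1)=e^{-t^2/2}+o(1).$$
Since $G(-\infty)=0$, the case $t=0$ says that $M_n$ is invertible with probability $1-o(1)$. The corollary now follows from L\'evy's continuity theorem.
\end{proof}

\end{document}
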